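\documentclass[doublecol]{epl2}
\usepackage{amsmath}

\title{Stopping in central heavy-ion collisions beyond the linear law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Stopping beyond the linear law}
\institute{}

\abstract{We derive the position and shape of the net-baryon fragmentation peak in the gluon-saturation model, with QCD evolution of the valence quarks and without assuming geometric scaling. For any slowly evolving gluon distribution with a growing saturation scale, the peak position is obtained up to terms that vanish at high energy. The linear growth with beam rapidity $y_b$ that describes SPS and RHIC data is the limit of frozen valence quarks. For a saturation-scale exponent $\lambda=0.2$, evolution adds a term $-0.55\ln y_b$, and the peak becomes a Gaussian whose variance grows like $\ln y_b$ instead of saturating. With the factorization scale at the typical transverse momentum, the mean rapidity and the variance are found exactly at all energies, and the peak is shown to be unique and to move continuously.}

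\begin{document}

\maketitle

\section{Introduction}

The slowing down of the incoming baryons is among the earliest processes in a relativistic heavy-ion collision. It is observed in net-proton rapidity distributions, which develop two fragmentation peaks at the CERN Super Proton Synchrotron (SPS) \cite{app99,blu07} and at RHIC \cite{bea04,ars09}. The peaks have been described both as the outcome of diffusion in rapidity space \cite{wol99} and through the scattering of valence quarks off saturated gluons \cite{dum03,ita04,mtw09,mtwc09}.

In the second approach, Mehtar-Tani and Wolschin obtained from geometric scaling the linear law \cite{mtw09}
\begin{equation}\label{eq:lin}
y_{peak}=\frac{y_b-\ln A^{1/6}}{1+\lambda}+c_0 .
\end{equation}
Here $y_b$ is the beam rapidity, $A$ the mass number, and the saturation scale is $Q_s^2=A^{1/3}Q_0^2x^{-\lambda}$. They showed in \cite{mtw11} that eq.~(\ref{eq:lin}), with $\lambda=0.2$ and an empirical $c_0=-0.2$, accounts for the peak positions at $\sqrt{s_{NN}}=6.3$--62.4 GeV without any discontinuity. They also predicted that the width of the peak becomes constant at high energy, and proposed this as a sign of partonic behaviour.

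Other dipole amplitudes were subsequently studied numerically \cite{dur14}. Hoelck, Hiyama and Wolschin \cite{hhw23} determined $c_0$ by numerical maximization and extended the linear law, with a fixed peak shape, to LHC energies. Garcia-Montero and Schlichting \cite{gar24} derived an approximate formula in which the valence distribution is evaluated at a self-consistent saturation scale, and used it to explain the energy dependence of the midrapidity yield.

The linear law rests on exact geometric scaling with a constant $\lambda$, and on a valence distribution that does not depend on the resolution scale. Neither holds in QCD. The exponent decreases with energy when the coupling runs \cite{mue02,mun04}. Moreover, the growth of $Q_s$ that moves the peak also raises the scale at which the valence quarks are probed.

In this Letter we remove both assumptions. We use the known interpretation of non-singlet evolution as a random walk in $\ln(1/x)$ \cite{col89}, whose drift and diffusion coefficients are discussed in \cite{art09,bon26}, and the classical relation between mode, mean and skewness \cite{hal42}. The new result is the stopping law that follows when this walk is coupled to the evolving target, together with a control of its errors. It shows that neither eq.~(\ref{eq:lin}) nor the constant width survives at high energy.

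The general law is stated and proved in the next section. We then apply it from SPS to LHC energies and beyond, and summarize in the last section.

\section{Stopping with QCD evolution}

The net-baryon yield from the forward-moving nucleus is \cite{dum06,mtw09}
\begin{equation}\label{eq:yield}
\frac{dN}{dy}\propto\frac{1}{(2\pi)^2}\int\frac{d^2p_T}{p_T^2}\,x_1q_v(x_1,Q_f)\,\varphi(x_2,p_T),
\end{equation}
with $x_{1,2}=p_Te^{\pm y}/\sqrt s$, the valence distribution $q_v$ at the scale $Q_f=p_T$, and the gluon distribution $\varphi$ of the target. All our results are statements about this leading-order expression. With the proton mass $m$ and $y_b=\ln(\sqrt s/m)$, we introduce $\ell=\ln(1/x_1)$, $Y=\ln(1/x_2)$, $\rho=\ln(p_T^2/m^2)$ and the rapidity loss $\Delta=y_b-y$. Then
\begin{equation}\label{eq:kin}
\Delta=\ell+\rho/2,\qquad Y=2y_b-\ell-\rho .
\end{equation}

For the projectile, let $w(\ell,t)\propto x_1q_v$ be normalized to unit integral over $\ell$, with $w=0$ for $\ell<0$. The evolution time is
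\begin{equation}\label{eq:t}
t=\int_{\mu_0^2}^{Q_f^2}\frac{dQ^2}{Q^2}\frac{\alpha_s}{2\pi}
=\frac{2}{\beta_0}\ln\frac{\ln(Q_f^2/\Lambda^2)}{\ln(\mu_0^2/\Lambda^2)},
\end{equation}
and $t=0$ below the input scale $\mu_0>\Lambda$. Numerical values are for three flavours, $\beta_0=9$. The input $w_0\geq0$ has mean $\ell_0$ and variance $\sigma_0^2$. We assume that it is Lipschitz continuous on the real line and bounded by a multiple of $e^{-a\ell}$, $a>0$. This includes $xq_v\propto x^a(1-x)^b$ with $b\geq1$.

The leading-order DGLAP equation \cite{alt77} reads
\begin{align}
\partial_tw(\ell,t)&=\int_0^\infty dr\,\omega(r)\,[w(\ell-r,t)-w(\ell,t)],\nonumber\\
\omega(r)&=C_F\,\frac{1+e^{-2r}}{e^r-1}.\label{eq:dglap}
\end{align}
Its solution is the convolution of $w_0$ with a probability distribution $P_t$ on $r\geq0$, for which
\begin{equation}
\langle e^{zr}\rangle=e^{t\Psi(z)},\qquad \Psi(z)=\int_0^\infty dr\,\omega(r)(e^{zr}-1)
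\end{equation}
when ${\rm Re}\,z<1$. The cumulants of $P_t$ are $c_jt$ with $c_j=\int dr\,r^j\omega$. Expanding $\omega$ in powers of $e^{-r}$ gives
\begin{align}
c_1&=C_F\,(\pi^2/3-5/4)\simeq2.720,\nonumber\\
c_2&=C_F\,(4\zeta(3)-9/4)\simeq3.411,\label{eq:cj}\\
c_3&=C_F\,(2\pi^4/15-51/8)\simeq8.817.\nonumber
\end{align}

Convolution with $P_t$ increases neither the supremum nor the Lipschitz constant of $w_0$. By eq.~(\ref{eq:dglap}), $|\partial_tw|$ is therefore bounded as well. With $a'=\min(a,1/2)$ we also have
\begin{align}
w(\ell,t)&\leq C\,e^{-a'\ell+t\Psi(a')},\label{eq:tail}\\
|e^{t\Psi(ik)}|&\leq(1+k^2)^{-C_Ft/2}\quad(k\ \text{real}).\label{eq:damp}
\end{align}
The second bound follows from $\omega\geq C_Fe^{-r}/r$ and $\int_0^\infty dr\,e^{-r}(1-\cos kr)/r=\frac12\ln(1+k^2)$. Here and below, $C$ and $c$ denote positive constants that do not depend on the energy.

For the target we write
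\begin{equation}
\varphi(x_2,p_T)=4\pi\,g_Y\big(\rho-R(Y)\big),
\end{equation}
and $\varphi=0$ for $Y<0$. The profile obeys $\int du\,g_Y=1$ because a dipole of zero size does not scatter. The function $R$ is defined by $\int du\,u\,g_Y=0$, so that it is the mean of $\ln(p_T^2/m^2)$ at fixed $x_2$. Its derivative $R'$ is the local saturation-scale exponent.

Geometric scaling would mean that $g_Y$ is independent of $Y$. We require only that it has exponential tails and changes slowly, and that $R$ grows. Precisely, there are $B,\kappa,\nu>0$ such that for $Y\geq0$
\begin{align}
&|g_Y(u)|\leq Be^{-\kappa|u|},\qquad|\partial_ug_Y|\leq B,\nonumber\\
&|\partial_Yg_Y|+|R''|\leq B(1+Y)^{-\nu},\label{eq:cond}\\
&0\leq R'\leq B,\qquad R\geq Y^\nu/B-B.\nonumber
\end{align}
The profile need not be positive, nor converge as $Y\to\infty$. Equation~(\ref{eq:yield}) becomes $dN/dy\propto n(\Delta)$, with
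\begin{align}
n(\Delta)&=\int d\rho\;I(\Delta-\rho/2,\rho),\nonumber\\
I(\ell,\rho)&=w\big(\ell,t(\rho)\big)\,g_Y\big(\rho-R(Y)\big).\label{eq:n}
\end{align}

In the spirit of the self-consistent kinematics of \cite{mtwc09,gar24}, we define a central point by
\begin{equation}\label{eq:star}
\rho_*=R(Y_*),\quad \ell_*=\ell_0+c_1t_*,\quad Y_*+\rho_*+\ell_*=2y_b,
\end{equation}
where $t_*=t(\rho_*)$. The solution is unique, since the left side of the last equation increases strictly with $Y_*$. Let $\Delta_*=\ell_*+\rho_*/2$, $\lambda_*=R'(Y_*)$, $g_*=g_{Y_*}$, $\sigma_g^2=\int du\,u^2g_*$, and
\begin{equation}
\eta=\frac{2+\lambda_*}{2+2\lambda_*},\qquad\theta=\frac{1}{2+2\lambda_*}.
\end{equation}

Our main result is that for $y_b\to\infty$ the maximum of the distribution lies at
\begin{equation}\label{eq:peak}
y_{peak}=y_b-\frac{\rho_*}{2}-\ell_*+\eta\,\frac{c_3}{2c_2}+O\Big(\frac{1}{\ln y_b}\Big),
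\end{equation}
where $c_3/2c_2\simeq1.292$. The mean and variance are
\begin{align}
\langle y\rangle&=y_b-\rho_*/2-\ell_*,\label{eq:mean}\\
\sigma^2&=\eta^2(\sigma_0^2+c_2t_*)+\theta^2\sigma_g^2,\label{eq:var}
\end{align}
up to errors $y_b^{-\nu}$ times a power of $\ln y_b$. The peak tends to a Gaussian, with full width at half maximum
\begin{equation}\label{eq:fwhm}
\Gamma_{peak}=\eta\sqrt{8\ln2\;c_2t_*}\;[1+o(1)].
\end{equation}
Thus the target enters the peak position only through $R$. The constant offset between peak and mean that was assumed in \cite{mtw09,mtwc09} is indeed approached when $\lambda_*$ converges, and it depends on neither $w_0$ nor the gluon profile.

The proof has three steps. First we show that $n$ is close to a convolution. Put $L=\ln y_b$. By eqs.~(\ref{eq:cond}) and (\ref{eq:star}), $Y_*$ is of order $y_b$ and $cy_b^\nu\leq\rho_*\leq2y_b$, so that $cL\leq t_*\leq CL$. Define
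\begin{align}
I_0(\ell,\rho)&=w(\ell,t_*)\,g_*(u_0),\nonumber\\
u_0&=(1+\lambda_*)(\rho-\rho_*)+\lambda_*(\ell-\ell_*),
\end{align}
where $u_0$ is the linearization of $u=\rho-R(Y)$ at the central point. Let $d=|\ell-\ell_*|+|\rho-\rho_*|$.

In the window $d\leq L^2$ we have $|Y-Y_*|\leq L^2$. The conditions (\ref{eq:cond}) give $|u-u_0|\leq CL^4y_b^{-\nu}$ and $|g_Y-g_*|\leq CL^2y_b^{-\nu}$. Equation~(\ref{eq:t}) gives $|t(\rho)-t_*|\leq CL^2/\rho_*$. Since $w$, $\partial_tw$, $g_Y$ and $\partial_ug_Y$ are bounded,
\begin{equation}\label{eq:in}
|I-I_0|\leq CL^4y_b^{-\nu}\qquad(d\leq L^2).
\end{equation}

To treat the remaining region, continue $R$ as a constant to $Y<0$. Both $u$ and $u_0$ vanish at the central point. Their $\rho$-derivatives are at least 1, and their $\ell$-derivatives lie between 0 and $B$. Hence
\begin{equation}
|u|,\ |u_0|\ \geq\ |\rho-\rho_*|-B|\ell-\ell_*|.
\end{equation}
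Wherever $I\neq0$ we have $\rho\leq2y_b$, and so $t(\rho)\leq CL$. As $\ell_*\leq CL$ too, eq.~(\ref{eq:tail}) bounds the factor $w$ in $I$ and in $I_0$ by $y_b^Ce^{-a'|\ell-\ell_*|}$. We may lower $\kappa$ so that $\kappa B\leq a'/2$, and obtain
\begin{equation}\label{eq:out}
|I|+|I_0|\leq y_b^C\,e^{-cd}.
\end{equation}
The region $d>L^2$ therefore contributes less than any inverse power of $y_b$.

Let $n_0$ be the integral (\ref{eq:n}) with $I_0$ in place of $I$. Integrating eqs.~(\ref{eq:in}) and (\ref{eq:out}), we find
\begin{align}
\sup_\Delta|n-n_0|&\leq CL^6y_b^{-\nu},\label{eq:sup}\\
\int d\Delta\,|\Delta-\Delta_*|^j|n-n_0|&\leq CL^{8+2j}y_b^{-\nu}\label{eq:mom}
\end{align}
for $j=0,1,2$. In the variables $\ell$ and $u_0$ the Jacobian is $1/(1+\lambda_*)$, and
\begin{equation}\label{eq:sum}
\Delta-\Delta_*=\eta\,(\ell-\ell_*)+\theta\,u_0 .
\end{equation}
Hence $f=(1+\lambda_*)n_0$ is a normalized convolution. With hats for Fourier transforms,
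\begin{align}
\phi(k)&\equiv\int d\Delta\,f(\Delta)\,e^{ik(\Delta-\Delta_*)}\nonumber\\
&=\hat w_0(\eta k)\,\hat g_*(\theta k)\,e^{t_*\Psi(i\eta k)-ik\eta\ell_*}.\label{eq:phi}
\end{align}
The first cumulant of $\Delta-\Delta_*$ vanishes, the second, $K_2$, is the right side of eq.~(\ref{eq:var}), and the third is $K_3=\eta^3c_3t_*+O(1)$. Together with eq.~(\ref{eq:mom}) this proves eqs.~(\ref{eq:mean}) and (\ref{eq:var}).

In the second step we locate the maximum of $f$, using
\begin{equation}\label{eq:inv}
f^{(j)}(\Delta_*+h)=\int\frac{dk}{2\pi}\,(-ik)^j\phi(k)\,e^{-ikh}
\end{equation}
for $j=0,1,2$. Since $1/2<\eta\leq1$, eq.~(\ref{eq:damp}) shows that $|k|>t_*^{-2/5}$ contributes at most $C\exp(-ct_*^{1/5})$. The exponential tails make $\hat w_0$ and $\hat g_*$ analytic and bounded in a strip that does not depend on the energy. For $|k|\leq t_*^{-2/5}$ we can therefore expand uniformly,
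\begin{align}
\ln|\phi|&=-K_2k^2/2+O(t_*k^4),\nonumber\\
\arg\phi&=-K_3k^3/6+O(t_*|k|^5).\label{eq:exp}
\end{align}
It follows that $F(z)=\sqrt{K_2}\,f(\Delta_*+z\sqrt{K_2})$ and its first two derivatives converge uniformly in $z$ to those of the standard Gaussian.

For $j=1$ and $h=0$, the real part of the integrand in eq.~(\ref{eq:inv}) is $k\,{\rm Im}\,\phi$. For $j=2$ it is $-k^2|\phi|\cos(\arg\phi-kh)$. At bounded $h$, the relative corrections to the leading terms of both are $O(k^2+t_*k^4+t_*^2k^6)$, which is $O(1/t_*)$ after the Gaussian integration. With $f_0=(2\pi K_2)^{-1/2}$,
\begin{align}
f'(\Delta_*)&=-\frac{K_3f_0}{2K_2^2}\,[1+O(1/t_*)],\nonumber\\
f''(\Delta_*+h)&=-\frac{f_0}{K_2}\,[1+O(1/t_*)].
\end{align}
Thus $f'$ vanishes at
\begin{equation}\label{eq:mode}
\Delta_0=\Delta_*-\frac{K_3}{2K_2}+O(1/t_*)=\Delta_*-\frac{\eta c_3}{2c_2}+O(1/t_*).
\end{equation}
By the uniform convergence, $F''\leq-c$ for $|z|\leq1/2$, and outside this interval $F$ lies at least $c$ below its maximum. Hence $\Delta_0$ is the global maximum, and for all $\Delta$
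\begin{equation}\label{eq:gap}
f(\Delta_0)-f(\Delta)\geq\frac{c}{\sqrt{t_*}}\min\Big\{\frac{(\Delta-\Delta_0)^2}{t_*},1\Big\}.
\end{equation}

In the last step we return to $n$. If $n$ is maximal at $\Delta_1$, eq.~(\ref{eq:sup}) gives $f(\Delta_0)-f(\Delta_1)\leq CL^6y_b^{-\nu}$. By eq.~(\ref{eq:gap}),
\begin{equation}
|\Delta_1-\Delta_0|\leq CL^{15/4}y_b^{-\nu/2},
\end{equation}
which is smaller than the error in eq.~(\ref{eq:mode}). This proves eq.~(\ref{eq:peak}). The Gaussian shape and eq.~(\ref{eq:fwhm}) follow from eq.~(\ref{eq:sup}) and the uniform convergence of $F$.

The backward-moving nucleus does not affect these results. For $y\geq0$ its contribution has $\Delta\geq y_b$, and $y_b-\Delta_*=(Y_*-\ell_*)/2$ is of order $y_b$, so it is exponentially small by eq.~(\ref{eq:out}). The proof is also unchanged if $I$ is multiplied by a bounded factor that equals a nonzero constant in the window up to $O(y_b^{-\nu})$. This covers the large-$x$ factor $(1-x_2)^4$ of \cite{mtw09}. It also covers the factor $\int_{m/p_T}^1dz\,D(z)$ through which the baryon mass and the fragmentation function $D$ of \cite{mtwc09} enter.

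\section{Results}

We begin with the target of refs.~\cite{mtw09,mtw11}, which has a power-law saturation scale with $\lambda>0$ and the Golec-Biernat--W\"usthoff profile \cite{gbw98},
\begin{align}
&g(u)=ve^{-v},\qquad v=e^{u-\gamma_E}=p_T^2/Q_s^2,\nonumber\\
&R=\lambda Y+R_0,\qquad R_0=\ln\frac{A^{1/3}Q_0^2}{m^2}-\gamma_E .\label{eq:gbw}
\end{align}
It satisfies the conditions (\ref{eq:cond}) with $\nu=1$, and $\sigma_g^2=\pi^2/6$. For the input we take $xq_v\propto x^a(1-x)^b$.

For this target more can be said at finite energy. We choose $Q_f=Q_*\equiv me^{\rho_*/2}$, which differs from $Q_f=p_T$ by terms of relative order $\alpha_s$. As in the scaling formula of \cite{mtw09}, we omit mass effects and the restriction $x_2\leq1$. Then $I=I_0$ identically, and eqs.~(\ref{eq:mean}) and (\ref{eq:var}) are exact at every energy for the forward source. From eqs.~(\ref{eq:star}) and (\ref{eq:sum}),
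\begin{equation}\label{eq:M}
y_{peak}=\frac{y_b-R_0/2}{1+\lambda}-M(t_*).
\end{equation}
Here $M(t)$ is the position of the maximum of $G_t$, the density of $\eta\ell+\theta u$ when $\ell$ and $u$ are independent with densities $w(\ell,t)$ and $g(u)$.

This maximum is unique. An infinitely divisible distribution whose L\'evy density is a decreasing function divided by $r$ is unimodal \cite{yam78}. This applies to $P_t$, because $r\omega(r)$ decreases. Convolution with a log-concave density preserves unimodality \cite{ibr56}, and both $w_0$ and $g$ are log-concave. Finally, $G_t$ has no flat parts: it is analytic, since $|\hat g(k)|=|\Gamma(1+ik)|$ decays exponentially. As $G_t$ depends continuously on $t$ in the supremum norm, $M(t)$ is continuous.

Furthermore, $M$ increases strictly. To the left of $M(t)$, the derivative $G_t'$ is positive except at isolated points. For $t'>0$ the distribution $P_{t'}$ has no atoms, because $\int dr\,\omega=\infty$. Hence for every $X\leq M(t)$
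\begin{equation}
G'_{t+t'}(X)=\int P_{t'}(dr)\,G'_t(X-\eta r)>0,
\end{equation}
and $M(t+t')>M(t)$. The peak therefore moves continuously at all energies. It follows the linear law as long as $Q_*\leq\mu_0$, and falls steadily behind it afterwards.

In the frozen regime the constant $c_0$ can be obtained analytically. Put $p=2+\lambda$ and write $p_T^2/Q_s^2=(x_1/\xi)^p$, where $\xi^p=A^{1/3}Q_0^2e^{2(1+\lambda)y}/s$. For $b=3$, termwise integration gives
\begin{equation}
\frac{dN}{dy}\propto\sum_{j=0}^3(-1)^j\binom3j\xi^{a+j}\,\gamma\Big(1+\frac{a+j}{p},\xi^{-p}\Big),
\end{equation}
with the lower incomplete gamma function $\gamma$. Up to terms that are exponentially small in $\xi^{-p}$, the peak solves the cubic equation
\begin{equation}\label{eq:cubic}
\sum_{j=0}^3(-1)^j\binom3j(a+j)\,\Gamma\Big(1+\frac{a+j}{p}\Big)\xi^j=0,
\end{equation}
and
\begin{equation}\label{eq:c0}
c_0=\frac{\ln(m/Q_0)+(p/2)\ln\xi}{1+\lambda}.
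\end{equation}

We keep $\lambda=0.2$ and $Q_0^2=0.04$ GeV$^2$ from \cite{mtwc09}. The exponent $a$ also governs the midrapidity yield, which falls as $e^{-\alpha_By_b}$ with $\alpha_B=2a/(2+\lambda)$ \cite{mtwc09,gar24}. The STAR value $\alpha_B\simeq0.64$ \cite{sta24} corresponds to $a=0.7$. Equation~(\ref{eq:cubic}) is then $0.626-4.715\xi+9.060\xi^2-5.634\xi^3=0$, with the root $\xi\simeq0.200$ at which $\xi^{-p}\simeq34$. We find $c_0\simeq-0.19$, to be compared with the empirical $-0.2$.

\begin{table}
\caption{Fragmentation-peak positions in central Pb + Pb (Au + Au$^a$) collisions. The values $y^{fit}_{peak}$ are the double-gaussian fits of ref.~\cite{mtw11}; $^b$ marks the fit to the earlier NA49 data \cite{app99}. The calculated values follow from eqs.~(\ref{eq:lin}), (\ref{eq:cubic}) and (\ref{eq:c0}) with $a=0.7$, and $Q_*$ from eq.~(\ref{eq:star}).}
\label{tab.1}
\begin{center}
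\begin{tabular}{lcccc}
\hline
$\sqrt{s_{NN}}$&$y_b$&$Q_*$&$y_{peak}$&$y^{fit}_{peak}$\\
(GeV)&&(GeV)&&\\
\hline
6.3&1.92&0.47&0.67&$0.67\pm0.10$\\
7.6&2.10&0.49&0.82&$0.80\pm0.10$\\
8.8&2.25&0.50&0.95&$0.91\pm0.25$\\
12.3&2.58&0.53&1.22&$1.14\pm0.15$\\
17.3&2.92&0.56&1.51&$2.00\pm0.40$\\
17.3$^b$&2.92&0.56&1.51&$1.26\pm0.25$\\
62.4$^a$&4.20&0.68&2.58&$2.63\pm0.10$\\
\hline
\end{tabular}
\end{center}
\end{table}

The peak positions are listed in table~\ref{tab.1}. The closeness of the agreement should not be overrated. The Regge value $a=0.5$ would give $c_0\simeq-0.43$, the centre of a fitted Gaussian need not coincide with the maximum of a skewed profile, and $Q_*$ is not a perturbative scale here. The table does show why a straight line describes these data: with $\mu_0=1$ GeV, all of them lie in the frozen regime, which ends near $y_b=6.4$, or $\sqrt{s_{NN}}\simeq0.6$ TeV. They do not test the evolution terms.

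Above this energy $d\ell_*=\varepsilon\,d\rho_*$, with $\varepsilon=c_1\alpha_s(Q_*)/2\pi$, and $d\rho_*=\lambda(2dy_b-d\rho_*-d\ell_*)$. Equation~(\ref{eq:mean}) then gives
\begin{equation}\label{eq:slope}
\frac{d\langle y\rangle}{dy_b}=\frac{1-\lambda\varepsilon}{1+\lambda+\lambda\varepsilon}.
\end{equation}
If this slope is read as $1/(1+\lambda_{app})$, as proposed in \cite{mtw09}, the result is
\begin{equation}
\lambda_{app}=\lambda\,\frac{1+2\varepsilon}{1-\lambda\varepsilon}.
\end{equation}
For Pb + Pb at 5.36 TeV and $\alpha_s(\mu_0)=0.5$, eq.~(\ref{eq:star}) yields $Q_*\simeq1.43$ GeV, $t_*\simeq0.051$ and $\alpha_s(Q_*)\simeq0.40$. The additional mean rapidity loss is only $\eta c_1t_*\simeq0.13$, but $\lambda_{app}\simeq0.28$. The local slope at LHC would thus overestimate the saturation-scale exponent by about 40\%.

For the high-energy limit we return to $Q_f=p_T$. With the target (\ref{eq:gbw}), $\rho_*=2\lambda y_b/(1+\lambda)+O(\ln y_b)$, and eq.~(\ref{eq:peak}) becomes
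\begin{align}
y_{peak}={}&\frac{y_b-\ln A^{1/6}}{1+\lambda}-\frac{2+\lambda}{1+\lambda}\,\frac{c_1}{\beta_0}\ln y_b\nonumber\\
&+c_\infty+O(1/\ln y_b),\label{eq:log}
\end{align}
where
\begin{align}
c_\infty={}&\frac{\ln(m/Q_0)+\gamma_E/2}{1+\lambda}-\eta\Big[\ell_0-\frac{c_3}{2c_2}\nonumber\\
&+\frac{2c_1}{\beta_0}\ln\frac{2\lambda}{(1+\lambda)\ln(\mu_0^2/\Lambda^2)}\Big].
\end{align}
The coefficient of $\ln y_b$ is $-0.55$ for $\lambda=0.2$. No choice of constants makes a linear law valid asymptotically.

The general result also applies when the exponent runs. For the Balitsky-Kovchegov equation with running coupling, the travelling-wave solution is \cite{mue02,mun04}
\begin{align}
R&=v_1\sqrt Y-v_2Y^{1/6}+O(1),\qquad v_1=\sqrt{\frac{2\chi}{\bar b\gamma_c}},\nonumber\\
v_2&=\frac34\,|\xi_1|\bigg(\frac{\chi''}{\sqrt{2\bar b\gamma_c\chi}}\bigg)^{1/3}.\label{eq:bk}
\end{align}
Here $\bar b=\beta_0/12$, $\xi_1\simeq-2.338$ is the first zero of the Airy function, and the BFKL kernel is evaluated at $\gamma_c\simeq0.6275$, where $\chi\simeq3.06$ and $\chi''\simeq48.5$. This solution is supported by analytical arguments and simulations, but is not derived rigorously in these works, see also \cite{beu10}. We take it as input, together with the conditions (\ref{eq:cond}) for its front. Then $Y_*=2y_b+O(\sqrt{y_b})$ and $t_*=\beta_0^{-1}\ln y_b+O(1)$, so that
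\begin{align}
y_b-y_{peak}={}&v_1\sqrt{\frac{y_b}{2}}-\frac{v_2}{2^{5/6}}\,y_b^{1/6}\nonumber\\
&+\frac{c_1}{\beta_0}\ln y_b+O(1).\label{eq:rc}
\end{align}
The three coefficients are 2.55, $-3.01$ and 0.30. The peak velocity tends to one, the distance from the beam still diverges, and none of the growing terms depends on the mass number. Equations~(\ref{eq:log}) and (\ref{eq:rc}) are asymptotic and are not meant as numerical predictions for LHC.

The width does not saturate in either case. From eq.~(\ref{eq:var}), the variance is
\begin{equation}
\sigma^2=\frac{2\eta^2c_2}{\beta_0}\ln y_b+O(1)
\end{equation}
for the power law, and $\sigma^2=(c_2/\beta_0)\ln y_b+O(1)$ for the target (\ref{eq:bk}). The coefficients are 0.64 (for $\lambda=0.2$) and 0.38. For the power law with $Q_f=Q_*$, the additional variance and the additional mean rapidity loss have the ratio $\eta c_2/c_1\simeq1.25\,\eta$ at every energy above the frozen regime, whatever the values of $\alpha_s$ and $\mu_0$.

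\section{Conclusion}

The position, mean and width of the net-baryon fragmentation peak have been derived in the saturation model for evolving valence quarks and a general, slowly evolving target. The peak position is given by eq.~(\ref{eq:peak}) with an error that vanishes at high energy. It depends on the gluon distribution only through the mean of $\ln p_T^2$.

The linear law is recovered while the typical transverse momentum stays below the onset of QCD evolution, as it does at SPS and RHIC. At higher energies the peak lags behind this law by an amount that grows without bound, and it keeps broadening towards a Gaussian. A width that continues to increase beyond RHIC energies is therefore compatible with purely partonic stopping, and a constant width cannot serve as its asymptotic signature.

These results hold for the leading-order formula (\ref{eq:yield}), which omits higher orders, baryon junctions and recombination. At LHC the predicted shift of the mean rapidity is small, but the change of its slope is substantial. It should be included when forward net-proton data are used to measure the growth of the saturation scale.

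\end{document}
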